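\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spr}{spr}

\begin{document}
\title{Optimal eigenvalue bounds for bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the smallest $L^q$ norm of a complex potential that turns a given point of the resolvent set of the bilayer graphene operator into an eigenvalue. All $1\le q<\infty$ and all masses are covered. We do the same with trigonal warping, except that for $q>4/3$ a logarithmic factor is left open near one pair of energies. With warping the Birman--Schwinger bound is in general not attained, and we find the exact correction. Two questions of Cuenin are answered in the negative.
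\end{abstract}
\maketitle

\section{Introduction and main results}

Low-energy electrons in bilayer graphene are described by the operator
\[
H=\begin{pmatrix}m&\overline w(D)\\ w(D)&-m\end{pmatrix},\qquad w(\xi)=\xi^2+\alpha\bar\xi,\quad \xi=\xi_1+i\xi_2,\quad D=-i\nabla,
\]
on $L^2(\R^2;\C^2)$. Here $m\ge0$ is the mass and $\alpha\ge0$ is the strength of the trigonal warping. By scaling we take $\alpha\in\{0,1\}$. Put
\[
P=|w|^2=|\xi|^4+2\alpha\re\xi^3+\alpha^2|\xi|^2,\qquad \lambda=z^2-m^2,\qquad Z=|z|+m.
\]
Then $z\notin\sigma(H)$ if and only if $\lambda\notin[0,\infty)$, and the resolvent has the symbol $R_z=(H(\xi)+z)(P-\lambda)^{-1}$.

Let $1\le q<\infty$ and $1/p=1/2+1/(2q)$. For a $2\times2$ matrix potential $V\in L^q$ we call $z$ an eigenvalue of $H+V$ if $(H+V-z)u=0$ for some nonzero $u\in L^2\cap L^{p'}$. This includes all eigenfunctions in the Sobolev space $H^2$. The best eigenvalue bound in terms of $\|V\|_q$ is given by
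\[
\mu_q(z):=\inf\{\|V\|_q: z\text{ is an eigenvalue of }H+V\},\qquad z\notin\sigma(H).
\]
The infimum does not change if we require $V\in C_c^\infty$ (Section 3). H\"older's inequality gives the Birman--Schwinger bound $\mu_q(z)^{-1}\le\|(H-z)^{-1}\|_{p\to p'}$.

For $\alpha=0$ the right side was estimated by Ferrulli--Laptev--Safronov \cite{FLS} for $1<q<4/3$, by Cuenin \cite{C1} for $1\le q\le3/2$, and by Briet--Cuenin--Golinskii--Kupin \cite{BCGK} for $q>3/2$. We first show that the resulting eigenvalue bounds are attained at every point. Set
\[
\gamma_k=\Big(1-\frac{k+1}{kq}\Big)_+,\qquad \vartheta=\frac{\dist(\lambda,[0,\infty))}{|\lambda|}.
\]
Implicit constants may depend on $q$, but never on $z$, $m$ or $V$.

\begin{theorem}\label{thm1}
Let $\alpha=0$ and $1\le q<\infty$. For all $z\notin\sigma(H)$,
\[
\mu_q(z)^{-1}\asymp\|(H-z)^{-1}\|_{p\to p'}\asymp Z\,|\lambda|^{\frac1{2q}-1}\vartheta^{-\gamma_2}.
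\]
\end{theorem}

In particular, the range $q\le3/2$ of \cite[Theorem 1.1]{C1} is optimal for non-real eigenvalues too.

Our main result concerns $\alpha=1$. Besides the critical values $0$ and $1/16$ of $P$, three numbers enter:
\[
\lambda_\pm=\big(\tfrac{11}2\pm2\sqrt7\big)^2,\qquad \lambda_*=P(x_*,y_*)\approx0.175 .
\]
Here $x_*$ is the smallest root of $8x^3-12x^2-18x-3$ and $y_*^2=-3x_*^2-3x_*-\frac12$. We have $0<\lambda_-<1/16<\lambda_*<\lambda_+$. Let $j=3$ if $\re\lambda\in[\lambda_-,\lambda_+]$ and $j=2$ otherwise. Define
\begin{gather*}
d=\min(1,|\lambda-\tfrac1{16}|),\qquad d_0=\min(d,|\lambda|),\qquad d_1=\min\big(1,\vartheta+\min_\pm|\lambda-\lambda_\pm|^2\big),\\
N=(1+|\lambda|)^{\frac1{2q}-1}\,d_0^{\frac1q-1}\,(d/\vartheta)^{\gamma_2},\qquad X=d_1^{\gamma_j-\gamma_4}(d/\vartheta)^{\gamma_j-\gamma_2},\\
L=\log(2+X),\qquad \Phi(t)=\mathbf 1_{\{|\lambda|\le1\}}+ZNt .
\end{gather*}
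For $q=1$ the factor $d_0^{1/q-1}$ is replaced by $\log(2/d_0)$. The number $X\gtrsim1$ measures the effect of the flat points of the Fermi curve. It equals $1$ for $q\le5/4$.

\begin{theorem}\label{thm2}
Let $\alpha=1$, $1\le q<\infty$ and $z\notin\sigma(H)$.

\noindent{\rm(i)} We have $\|(H-z)^{-1}\|_{p\to p'}\asymp\Phi(X)$.

\noindent{\rm(ii)} If $q>4/3$, assume that $\lambda$ lies outside a fixed, arbitrarily small neighborhood of $\lambda_*$, on which the constants may depend. Then
\[
\mu_q(z)^{-1}\asymp\Phi(XL^{-1/q}).
\]
{\rm(iii)} Without this assumption, $\Phi(XL^{-4})\lesssim\mu_q(z)^{-1}\lesssim\Phi(X)$. If $\re\lambda=\lambda_*$, then $\mu_q(z)^{-1}\asymp\Phi(X)$.
\end{theorem}

The massless case of the theorem has the following immediate consequences.

\begin{corollary}\label{cor}
Let $\alpha=1$, $m=0$ and $\varrho(z)=\dist(z,\{\pm\frac14\})$.

\noindent{\rm(i)} We have $\mu_1(z)^{-1}\asymp\log(2+1/\varrho(z))$, and $\mu_q(z)^q\asymp\varrho(z)^{q-1}$ for $1<q\le5/4$.

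\noindent{\rm(ii)} The set of limits of non-real eigenvalues of $H+V_n$, over all sequences $V_n\in C_c^\infty$ with $\|V_n\|_q\to0$, is
\[
\begin{cases}
\{\pm\frac14\},&1\le q\le5/4,\\
\{\pm\frac14,\pm\sqrt{\lambda_-},\pm\sqrt{\lambda_+}\},&5/4<q\le4/3,\\
\{x\in\R:\lambda_-\le x^2\le\lambda_+\},&4/3<q\le3/2,\\
\R,&q>3/2.
\end{cases}
\]
\end{corollary}

\begin{remark}
The closest earlier result is \cite[Theorem 1.3]{C1}, for $m=0$ and $q\le3/2$. Under a smallness assumption in $L^{\min(q,5/4)}$ it confines the eigenvalues to discs around the critical energies. (The 2018 arXiv version, whose numbering we use, writes the critical value $1/16$ of $P$ in place of the energies $\pm1/4$.) For $q\le5/4$, Corollary \ref{cor} removes the smallness assumption and the disc at $0$. Remark 1.4 of \cite{C1} asks whether the enclosure holds for $V\in L^q$ with $5/4<q\le4/3$, and whether small $L^1$ potentials have no eigenvalues. Both answers are negative.

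The resolvent bounds also control embedded eigenvalues, as in \cite{FS}. Indeed, if $z$ is real with eigenfunction $u$, then $(H-z-it)^{-1}Vu\to-u$ in $L^2$ as $t\downarrow0$. Hence $\|V\|_q\liminf_{t\downarrow0}\|(H-z-it)^{-1}\|_{p\to p'}\ge1$.
\end{remark}

\begin{remark}
Knapp wave packets were used to produce embedded eigenvalues in \cite{C2}, and non-real ones by B\"ogli--Cuenin \cite{BC}. The latter work is the closest precedent for our constructions. It uses an even symbol, and $P$ is even only for $\alpha=0$. For the model saddle, the indefinite Laplacian, see \cite{CI}.

The lack of evenness explains the factor $L$. A wave emitted at a flat point stays in a narrow tube, while the returning wave spreads faster. The loss has to be made up by exponential amplification along a tube that is $L$ times longer. At $\lambda_*$ two flat points have opposite normals, and there is no loss. By (iii), the exclusion in (ii) is necessary. We do not determine the transition between the two behaviors near $\lambda_*$.
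\end{remark}

Section 2 contains the resolvent estimates and Section 3 the tools that relate them to eigenvalues. The theorems are proved in Section 4. The local estimates, including the definitions of a \emph{patch} and of the associated objects $S$, $\omega$, $\cN$, are in the appendix.

\section{Resolvent estimates}

Write $\|M\|_{[q]}=\|M(D)\|_{p\to p'}$. The Hausdorff--Young inequality and a change of variables give
\begin{equation}\label{scal}
\|M\|_{[q]}\lesssim\|M\|_{L^q},\qquad \|M\|_{[q]}=|\det U|^{1/q}\|M(\xi_0+U\,\cdot)\|_{[q]} .
\end{equation}
If $q>1$ and $\phi_k$ are smooth dyadic annular cutoffs with a common center, then the Littlewood--Paley and Minkowski inequalities give, as in \cite{KRS},
\begin{equation}\label{LP}
\Big\|\sum\phi_kM\Big\|_{[q]}\lesssim\sup_k\|\phi_kM\|_{[q]} .
\end{equation}
Taking adjoints if necessary, we assume throughout that $\lambda=E+i\eps$ with $\eps\ge0$.

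\subsection{Curvature of the Fermi curves}

Let $\alpha=1$. The polynomial
\[
P=(\xi_1^2+\xi_1)^2+(2\xi_1^2-6\xi_1+1)\xi_2^2+\xi_2^4
\]
is invariant under conjugation and under rotation by $2\pi/3$. Its critical points are nondegenerate: four zeros, and three saddles obtained by rotating $-1/2$ \cite[Lemma 2.5]{C1}. Let $\kappa$ be the curvature of $\Gamma_E=\{P=E\}$ and $\kappa'$ its arclength derivative. A regular point with $\kappa=0$ is called \emph{flat}. The \emph{normal} is $\nabla P/|\nabla P|$. Put $x_\pm=(3\pm\sqrt7)/2$. The flat point $x_-$ was found in \cite[Remark 2.7]{C1}.

\begin{lemma}\label{geom}
{\rm(i)} $\Gamma_E$ has no flat points if $E\notin[\lambda_-,\lambda_+]$ or $E=1/16$. For all other $E\in(\lambda_-,\lambda_+)$ it has six, and $\kappa'\ne0$ there. Their tangents are pairwise non-parallel unless $E=\lambda_*$. In that case two of them have opposite normals.

{\rm(ii)} The flat points of $\Gamma_{\lambda_\pm}$ are the three rotations of $x_\pm$. If $\tau=|E-\lambda_\pm|$ is small, then near $x_\pm$ the curve $\Gamma_E$ is a graph $\xi_1=h(\xi_2)$ with $h$ even, $|h^{(4)}|\asymp1$ and $|h''(0)|\asymp\tau$. If $E\notin[\lambda_-,\lambda_+]$, then $|h''|\gtrsim\tau$. Otherwise $h''$ has a zero at which $|h'''|\asymp\tau^{1/2}$, and at every point $|h''|\gtrsim\tau$ or $|h'''|\gtrsim\tau^{1/2}$.

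{\rm(iii)} Let $\tau=E-1/16\ne0$ be small. At a small distance $r$ from a saddle,
\[
|\kappa|+r|\kappa'|\gtrsim|\tau|r^{-3}\quad\text{on }\Gamma_E.
\]
The flat points have $r\asymp|\tau|^{1/3}$, and their tangents are uniformly transversal. Outside their $c|\tau|^{1/3}$-neighborhoods, $|\kappa|\gtrsim_c|\tau|r^{-3}$.
\end{lemma}

\begin{proof}
With $s=|\xi|^2$ and $u=2\re\xi^3$, direct computation gives
\[
\kappa|\nabla P|^3=P_{11}P_2^2-2P_{12}P_1P_2+P_{22}P_1^2=8(8s^4-6s^3-21s^2+s-27su-9u^2).
\]
On $\Gamma_E$ we have $u=E-s-s^2$, so this equals $8F(s,E)$, where
\[
F=s(1-s)^3+9Es(2s-1)-9E^2,\qquad F_s=(4s-1)\big(9E-(1-s)^2\big).
\]
If $9E=(1-s)^2$, then $F=E(4s-1)(2s+1)$. Hence for $s,E>0$ the only common zero of $F$ and $F_s$ is $(1/4,1/16)$. At a real point $\xi=x$,
\[
F=(2x^2-6x+1)\,x^2(1+x)^2(1+2x)^2 .
\]

On the circle $|\xi|^2=s$ the values of $P$ fill $[s(1-\sqrt s)^2,s(1+\sqrt s)^2]$. The endpoints are attained at $x=\mp\sqrt s$, and each interior value on one orbit of six points. The function $F(s,\cdot)$ is strictly concave. It is nonnegative at the left endpoint, with equality only at critical points. So there are flat points on the circle only for $x_-^2\le s\le x_+^2$, and they occur at the larger root $E=\Lambda(s)>0$ of $F(s,\cdot)$. This root is simple, and $\Lambda'\neq0$ for $s\ne1/4$. Since
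\[
\Lambda(x_-^2)=\lambda_-<\Lambda(1/4)=1/16<\Lambda(x_+^2)=\lambda_+,
\]
$\Lambda$ is strictly increasing. This gives the number of flat points in (i) and (ii). Off the symmetry axes $s$ is a local parameter on $\Gamma_E$, so $F_s\ne0$ implies $\kappa'\ne0$ at a flat point.

Two flat points with parallel tangents must be related by a reflection. After a rotation they are $\xi$ and $\bar\xi$, with $\xi_2\ne0$ and $P_1P_2=0$. If $P_2=0$, then $P_{22}=8\xi_2^2\ne0$ and $\xi$ is not flat. So the condition is $P_1=P_{11}=0$, that is,
\[
\xi_2^2=-3\xi_1^2-3\xi_1-\tfrac12,\qquad 8\xi_1^3-12\xi_1^2-18\xi_1-3=0.
\]
The roots of the cubic lie in $(-0.78,-0.77)$, $(-0.2,0)$ and $(2,3)$. Only the first gives $\xi_2^2>0$. This proves (i).

For (ii), note that $P(x_\pm,\xi_2)=\lambda_\pm+\xi_2^4$ and $h''(0)=-2(2x^2-6x+1)/P_1$ with $x=h(0)$. Thus $|h'''|\asymp|\xi_2|$ and $|h''-h''(0)|\asymp\xi_2^2$. By the above, $h''$ has a zero near $0$ exactly when $E\in[\lambda_-,\lambda_+]$. The claims follow.

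For (iii) put $t=\xi_1+1/2$ and $y=s-1/4=-t+r^2$. Then
\begin{gather}
P-\tfrac1{16}=\tfrac12(9\xi_2^2-t^2)-8t\xi_2^2+(t^2+\xi_2^2)^2,\label{saddle}\\
F=2y^3-y^4-\tfrac94\tau+18\tau y^2-9\tau^2,\notag
\end{gather}
and $|\nabla P|\asymp r$. If $|\tau|\ge Cr^3$ with $C$ large, then $|F|\asymp|\tau|$. If $|\tau|\lesssim r^3$, then $(t,\xi_2)$ and the tangent make an angle $O(r)$ with one of the lines $t=\pm3\xi_2$. In that case $|y|\asymp r$, and the arclength derivative of $F$ has size $r^2$, whence $|\kappa|+r|\kappa'|\gtrsim1$.

If $|F|\ll|\tau|$, then $|y|\asymp|\tau|^{1/3}$. We are then in the second case, and there is a flat point within distance $O(|F||\tau|^{-2/3})$. Finally, as $\tau\to0$ the flat points tend to the saddles, because $\Lambda^{-1}(E)\to1/4$. Their tangents tend to the directions $\pm\arctan\frac13+\frac{2\pi k}3$, which are distinct modulo $\pi$.
\end{proof}

\subsection{Resolvent estimates for $H$}

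\begin{proposition}\label{res}
{\rm(i)} The upper bounds for $\|R_z\|_{[q]}$ in Theorems \ref{thm1} and \ref{thm2} hold.

{\rm(ii)} Let $\alpha=1$ and $1<q<2$. Let $\lambda$ be as in Theorem \ref{thm2}(ii), with $X$ sufficiently large. Then for some $r\in(0,1]$,
\[
Z^{-1}r^2R_z(r\,\cdot)=R'+S_1+\dots+S_n,\qquad n\le6.
\]
Here the $S_i$ belong to pairwise transversal patches with a common bound $\cN\asymp r^{2/q'}NX\gtrsim X$, and $\|R'\|_{[q]}\lesssim\cN/X$.
\end{proposition}

\begin{proof}
We cut $R_z$ by smooth partitions of unity. Where the suitably rescaled denominator is bounded below we use \eqref{scal}. The rest is covered by patches and estimated by Lemma \ref{patch}. Note that $Z\ge|\lambda|^{1/2}$, and that $\omega=(1+t)^{-1/k}$ allows $\cN\asymp\eps^{-\gamma_k}$.

For bounded $\lambda$ and $0\le\alpha\le1$, large frequencies contribute $O(1+Z)$. For $q>1$ this follows from \eqref{scal}. For $q=1$ we also use that the off-diagonal entries differ there by integrable functions from $\xi^2/(1+|\xi|^4)$ and its conjugate. These have bounded Fourier transforms \cite[proof of Proposition 2.4]{C1}.

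\emph{Case 1: $\alpha=0$, or $\alpha=1$ and $|\lambda|$ large.} Dilation by $|\lambda|^{1/4}$ reduces to $|\lambda|=1$ and small $\alpha$, with $Z$ replaced by $Z|\lambda|^{-1/2}$. Patches are needed only if $\vartheta$ is small, and then the curve is close to the unit circle. We obtain $Z|\lambda|^{1/(2q)-1}\vartheta^{-\gamma_2}$. From now on $\alpha=1$.

\emph{Case 2: $|\lambda|$ small.} Let $r$ be the distance to the zeros of $P$. The region $r\gtrsim1$ contributes $O(1+Z)$. On $r\le C|\lambda|^{1/2}$ we dilate by $|\lambda|^{1/2}$. For small $\vartheta$ the curves are close to fixed ellipses, and we get $Z|\lambda|^{-1/q'}\vartheta^{-\gamma_2}$. In between, $|R_z|\lesssim Zr^{-2}+r^{-1}$, so a dyadic annulus contributes $Zr^{2/q-2}+r^{2/q-1}$. Using \eqref{LP} for $q>1$ and summing for $q=1$, we get $O(1+ZN)$.

\emph{Case 3: $\lambda$ in a compact subset of $\C\setminus\{0,1/16\}$.} It suffices to consider $\lambda$ near some $E_0>0$. Patches away from the flat points of $\Gamma_{E_0}$ contribute $Z\eps^{-\gamma_2}\asymp ZN$. If $E_0\in(\lambda_-,\lambda_+)$, the six remaining patches contribute $Z\eps^{-\gamma_3}\asymp ZNX$. If $E_0=\lambda_\pm$, Lemma \ref{geom}(ii) and \eqref{vdc} show that the three remaining patches have
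\[
\omega(t)=(1+t)^{-1/4}(1+\tau^2t)^{1/4-1/j}.
\]
Since $d_1\asymp\eps+\tau^2$, this allows $\cN\asymp d_1^{-\gamma_4}(d_1/\eps)^{\gamma_j}\asymp NX$. Part (ii) holds with $r=1$, because small patches at the flat points are transversal for $E_0\ne\lambda_*$. For $q\le4/3$ the point $\lambda_*$ plays no role, as $X$ is bounded near it.

\emph{Case 4: $d$ small.} Let $\tau=E-1/16$ and let $r$ be the distance to the saddles. The region $r\gtrsim1$ contributes $Z\eps^{-\gamma_2}\lesssim ZN$. On $r\le cd^{1/2}$ we have $|P-\lambda|\gtrsim d$, which gives $Zd^{-1/q'}$.

On an intermediate dyadic annulus around a saddle $\xi_0$ we use patches for $\rho=r^{-2}(P(\xi_0+r\,\cdot)-E)$, with $\eps$ replaced by $\eps/r^2$. Lemma \ref{geom}(iii) gives $|h''|+|h'''|\gtrsim|\tau|/r^2$, so $\omega(t)=(1+|\tau|t/r^2)^{-1/3}$. After undoing the dilation, the annulus contributes at most a constant times
\[
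Zr^{-2/q'}+Z\sup_{t\le1/\eps}t^{1/q'}(1+|\tau|t)^{-1/(3q)}\lesssim Zd^{-1/q'}(d/\eps)^{\gamma_3}.
\]
For $q>1$ apply \eqref{LP}. For $q=1$ sum over the $O(\log(1/d))$ annuli. This proves (i).

If $X$ is large, then $\eps\ll d\asymp|\tau|$. Take $r=|\tau|^{1/3}$, and let the $S_i$ come from small patches at the six flat points. On all other patches, at every scale, the last assertion of Lemma \ref{geom}(iii) replaces the exponent $1/3$ by $1/2$. These patches and the errors from Lemma \ref{patch} therefore contribute $O(ZN)$. Since $r^{2/q'}N\gtrsim1$, (ii) follows.
\end{proof}

\section{Spectral radius estimates}

Let $M$ be a continuous multiplier that vanishes at infinity, with $\|M\|_{[q]}<\infty$ for all $q$. Write $V=BA$, where $A=|V|^{1/2}$ and $|V|$ is the pointwise matrix norm. With $\spr$ the spectral radius on $L^2$, define for $1\le q\le\infty$
\[
\nu_q(M)=\sup\{\spr(AM(D)B):V\text{ simple with compact support},\ \|V\|_q\le1\}.
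\]
The operators $AM(D)B$ are compact, and $\spr$ is continuous on compact operators. For $q<\infty$ we may therefore let $V$ range over $L^q$ or over $C_c^\infty$ instead. Clearly $\nu_q(M)\le\|M\|_{[q]}$, and $\nu_q$ scales as in \eqref{scal}.

The point $z$ is an eigenvalue of $H+V$ exactly when $-1$ is an eigenvalue of $AR_z(D)B$. Since $V$ may be multiplied by complex numbers,
\begin{equation}\label{munu}
\mu_q(z)^{-1}=\nu_q(R_z)\gtrsim Z\nu_q(G)+\nu_q(wG),\qquad G:=(P-\lambda)^{-1}.
\end{equation}
The inequality comes from potentials with a single nonzero entry.

\begin{lemma}\label{convex}
$\log\nu_q(M)$ is a convex function of $1/q$.
\end{lemma}

\begin{proof}
For simple $V$ we have $\spr(AM(D)B)=\spr(VM(D))$. Let $1/q=(1-\theta)/q_0+\theta/q_1$ and $\|V\|_q=1$, and put $V_s=V|V|^{q(1-s)/q_0+qs/q_1-1}$. The logarithm of the spectral radius of a holomorphic family is subharmonic \cite{Ve}. Apply the three lines theorem to $\log\spr(V_sM(D))$ at $s=\theta$.
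\end{proof}

\subsection{The logarithmic gain}

\begin{proposition}\label{gain}
In the situation of Proposition \ref{res}(ii), $\nu_q(R_z)\lesssim ZNXL^{-1/q}$.
\end{proposition}

\begin{proof}
Let $K=A(R'+\sum S_i)(D)B$ and suppose that $1+K$ is not invertible. By scaling it suffices to show that $v:=1+\cN\|V\|_q\gtrsim(\log X)^{1/q}$.

Put $K_i=AS_i(D)B$. In the coordinates of the $i$th patch, cut the plane by lines $x_2=\mathrm{const}$ into $l=\lceil Cv^q\rceil$ slabs with equal shares of $\int|V|^q$. By \eqref{duh}, $K_i$ is block triangular. By Lemma \ref{patch}, every block has norm at most $1/2$ if $C$ is large. If $(1+K_i)f=g$, the components therefore satisfy $\|f_k\|\le2\|g\|+\sum_{k'<k}\|f_{k'}\|$. Hence $\|(1+K_i)^{-1}\|\le2^{l+1}$.

Lemma \ref{bil} gives $\|K_iK_k\|\lesssim v^2\cN^{-2/q'}$ for $i\ne k$. Also $\|K_i\|\lesssim v$ and $\|AR'(D)B\|\lesssim v/X$. Thus
\[
\Big\|1+K-\prod_i(1+K_i)\Big\|\lesssim v^6X^{-2/q'}.
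\]
Since $1+K$ is not invertible, $X^{2/q'}\lesssim v^62^{6l}$. This is the claim.
\end{proof}

\subsection{Construction of potentials}

Let $M$ be scalar. For bounded open sets $Q,Q'$ we write $Q\to Q'$ \emph{with gain} $g>0$ if there are finitely many $f_i\in C_c^\infty(Q)$ with
\[
\sum|f_i|^2\le1,\qquad \sum|M(D)f_i|^2\ge g^2\ \text{ on }Q'.
\]
If $|Q|=|Q'|$, the Marcinkiewicz--Zygmund inequality then gives $\|M\|_{[q]}\gtrsim g|Q|^{-1/q}$. To bound $\nu_q$ from below we use a closed cycle. The randomization in the next proof is akin to the rounding of semidefinite relaxations, cf.\ \cite{NRT}.

\begin{lemma}\label{cycle}
Let $1\le q<2$. Suppose that $Q_0\to\dots\to Q_n\to Q_0$ with gains $g_0,\dots,g_n$, where $n\ge0$ and the $Q_k$ are disjoint with union $\Omega$. If $g$ is the geometric mean of the gains, then $\nu_q(M)\gtrsim g|\Omega|^{-1/q}$, uniformly in $n$.
\end{lemma}

\begin{proof}
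Multiply the $k$th family by $c_k$, where $c_0=1$ and $c_{k+1}=c_kg_k/g$. Then $c_{n+1}=c_0$. The union of the families satisfies $\sum|M(D)f_i|^2\ge g^2c_k^2\ge g^2\sum|f_i|^2$ on $Q_k$.

Let $f$ be the linear combination of the $f_i$ with independent standard complex Gaussian coefficients. Put $u=M(D)f$ and $V=\mathbf 1_\Omega f/u$. A complex Gaussian has finite negative moments of every order less than $2$. So H\"older's inequality gives $\mathbb E|V(x)|^q\lesssim g^{-q}$ on $\Omega$. Some realization thus has $f\ne0$, $u\ne0$ a.e.\ in $\Omega$, and $\|V\|_q\lesssim g^{-1}|\Omega|^{1/q}$. For it, $Au$ is an eigenvector of $AM(D)B$ with eigenvalue $1$.
\end{proof}

\begin{lemma}\label{limit}
Let $M_n\to M_\infty$ in $\mathcal S'$ and let $\Sigma=\supp\mathcal F^{-1}M_\infty$.

{\rm(i)} If $x-Q$ meets $\Sigma$ for every $x\in\overline{Q'}$, then $Q\to Q'$ for $M_n$ and large $n$, with gain bounded below.

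{\rm(ii)} If $0$ is interior to the convex hull of $\Sigma$, then $\liminf\nu_q(M_n)>0$ for $1\le q<2$.
\end{lemma}

\begin{proof}
For each $x\in\overline{Q'}$ there is $f\in C_c^\infty(Q)$ with $M_\infty(D)f(x)\ne0$. Since $M_n(D)f\to M_\infty(D)f$ locally uniformly, (i) follows by compactness. In (ii) there is a finite set $Y\subset\Sigma$ with $\max_{y\in Y}x\cdot y\ge c|x|$ for all $x$. So (i) applies with $Q=Q'$ a large ball centered at $0$. Now use Lemma \ref{cycle}.
\end{proof}

\begin{proposition}\label{beam}
Let $1<q<2$, and let $M=(\rho-i\eps)^{-1}$ satisfy $\|M\|_{[5/4]}\lesssim1$. Consider two patches for $\rho$ with origins $\xi^\pm$ and opposite coordinate axes. Assume that $h_\pm(0)=h_\pm'(0)=0$ and that $\chi_\pm=1$ on a ball of fixed radius around $\xi^\pm$. Let $\eps\le\delta\ll1$ and $\delta^{1/2}\lesssim\ell\lesssim\delta^{1/4}$, and suppose that
\begin{equation}\label{ell}
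\max_{2\le k\le4}\ell^k|h_+^{(k)}(0)|\asymp\delta .
\end{equation}
Put $\Theta=\delta^{-1/q'}\ell^{1/q}$. Then $\|M\|_{[q]}\gtrsim\Theta$. If $h_-$ also satisfies \eqref{ell}, then $\nu_q(M)\gtrsim\Theta$. If instead $|h_-''|\gtrsim1$, then
\[
\nu_q(M)\gtrsim\Theta\,\big(\log(2+\ell\delta^{-1/2})\big)^{-1/q}.
\]
\end{proposition}

\begin{proof}
For $f=e^{i\xi^\pm\cdot x}f_0(\ell x_1,\delta x_2)$ with fixed $f_0\in\mathcal S$, we have
\begin{equation}\label{approx}
M(D)f=S_\pm(D)f+O(1)\quad\text{uniformly on }\R^2.
\end{equation}
Indeed, $\chi_\pm M-S_\pm$ is bounded and $\|\hat f\|_1\lesssim1$. Moreover, $e^{-i\xi^\pm\cdot x}(1-\chi_\pm(D))f$ is bounded in $W^{2,p}$ with $p=10/9$. Its contribution is controlled by $\|M\|_{[5/4]}$ and Sobolev embedding.

In the coordinates of the first patch let
\[
Q_k=\{|\ell x_1|<\tfrac12,\ |\delta x_2-2k|<\tfrac12\},\qquad |Q_k|=(\ell\delta)^{-1}.
\]

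\emph{Forward step.} We claim that $Q_k\to Q_{k+1}$ with gain $\gtrsim\delta^{-1}$. It suffices to prove this along a subsequence of any sequence of data with $\delta\to0$. By \eqref{ell} we may assume that $h_+(\ell y)/\delta$ converges to a real polynomial $\tilde h(y)$ of degree $2$, $3$ or $4$. By \eqref{approx} and \eqref{model}, along a further subsequence $\delta M(\xi^++(\ell y_1,\delta y_2))$ converges in $\mathcal S'$. The limit has the kernel
\[
k(x,t)=c_1\mathbf 1_{t>0}\,e^{-c_2t}\,\mathcal F^{-1}(e^{it\tilde h})(x),\qquad c_1\ne0.
\]
For $t>0$, $k(\cdot,t)$ is a nonzero solution of the ordinary differential equation $(t\tilde h'(D)+x)k=0$, and hence real analytic. So $\supp k=\{t\ge0\}$, and Lemma \ref{limit}(i) proves the claim. This gives $\|M\|_{[q]}\gtrsim\Theta$. If $h_-$ satisfies \eqref{ell}, we apply Lemma \ref{cycle} to $Q_0\to Q_1\to Q_0$.

\emph{Backward step.} Let $|h_-''|\gtrsim1$ and put $\beta=\delta^{1/2}/\ell$, so that $\delta^{1/4}\lesssim\beta\lesssim1$. Use the axes of the second patch, with the spatial origin at the center of $Q_n$. Take $f=e^{i\xi^-\cdot x}\phi(\ell x_1)\phi(\delta x_2)$ with $0\ne\phi\in C_c^\infty((-\frac12,\frac12);[0,1])$. On $Q_0$ we have $T:=\delta x_2\in(2n-\frac12,2n+\frac12)$. The term $e^{-t}$ in \eqref{model} gives a bounded multiplier, so \eqref{approx} and \eqref{duh} yield
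\[
|M(D)f|=\frac{\beta}{2\pi\delta}\Big|\int e^{iT\psi(y)}\,a(\delta^{1/2}y)\,\hat\phi(\psi(y))\,\hat\phi(\beta y)\,e^{i\beta\ell x_1y}\,dy\Big|+O(1),
\]
where $\psi(y)=\delta^{-1}(h_-+i\eps/b)(\delta^{1/2}y)$.

Here $|\re\psi''|\asymp1$, $\re\psi(0)=\re\psi'(0)=0$ and $0\le\im\psi\lesssim1$. The amplitude is bounded in $\mathcal S$, and its modulus at $y=0$ is $\gtrsim1$. Replacing $e^{-T\im\psi(y)}$ by $e^{-T\im\psi(0)}$ causes an error $O(\delta^{1/2}|y|)$, uniformly in $T$. By stationary phase there is a constant $n_0$ such that for $n\ge n_0$,
\[
|M(D)f|\ge\beta\delta^{-1}\big(ce^{-Cn}-C\delta^{1/2}\big)\quad\text{on }Q_0 .
\]
Choose $n=n_0+\lfloor C^{-1}\log(2+1/\beta)\rfloor$. Then $Q_n\to Q_0$ with gain $\gtrsim\beta^2\delta^{-1}$. The gains in the cycle $Q_0\to\dots\to Q_n\to Q_0$ have geometric mean $\gtrsim\delta^{-1}\beta^{2/(n+1)}\gtrsim\delta^{-1}$. The total area is $(n+1)/(\ell\delta)$, and Lemma \ref{cycle} finishes the proof.
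\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm2}}

For $\alpha=0$ put $N=|\lambda|^{1/(2q)-1}\vartheta^{-\gamma_2}$ and $X=d=d_0=1$. Propositions \ref{res} and \ref{gain} contain all the upper bounds for $\|R_z\|_{[q]}$ and $\mu_q^{-1}$, except for the logarithmic gain when $q\ge2$. Letting $m\to\infty$ with $\lambda$ fixed, we also get $\|G\|_{[q]}\lesssim NX$. In the same way, $\nu_q(G)\lesssim NXL^{-1/q}$ for $q<2$ and $\lambda$ as in Theorem \ref{thm2}(ii).

In Steps 1--3 we assume $q<2$ and prove that, for all $\lambda$,
\begin{equation}\label{low}
\|G\|_{[q]}\gtrsim NX,\qquad \nu_q(G)\gtrsim NXL^{-1/q}.
\end{equation}
For $\alpha=1$ we also show that $L$ can be omitted when $E=\lambda_*$, and that $\nu_q(wG)\gtrsim1$ for small $|\lambda|$. By \eqref{munu} this gives both theorems for $q<2$. It suffices to prove these bounds along a subsequence of any given sequence of values of $\lambda$. We may thus assume $\lambda\to\lambda_\infty\in\C\cup\{\infty\}$.

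\emph{Step 1: the basic scale.} Define
\[
\tilde G(\eta)=\begin{cases}
|\lambda|\,G(|\lambda|^{1/4}\eta)&\text{if }\alpha=0\text{ or }\lambda_\infty=\infty,\\
|\lambda|\,G(|\lambda|^{1/2}\eta)&\text{if }\alpha=1,\ \lambda_\infty=0,\\
d\,G(-\frac12+d^{1/2}\eta)&\text{if }\alpha=1,\ \lambda_\infty=\frac1{16},\\
G(\eta)&\text{otherwise.}
\end{cases}
\]
The upper bounds give $\|\tilde G\|_{[5/4]}\lesssim1$, so a subsequence converges in $\mathcal S'$.

Except in the third case, the kernel of the limit is a fundamental solution of an elliptic operator. It is real analytic off the origin and is not supported at the origin. Hence its support is $\R^2$. In the third case the limit is $(\frac12(9\eta_2^2-\eta_1^2)-\lambda'-i0)^{-1}$ with $|\lambda'|=1$. This is even and is not polynomial in any direction. So the support of its kernel is symmetric and is not contained in a line.

In every case Lemma \ref{limit}(ii) gives $\nu_q(\tilde G)\gtrsim1$. This proves \eqref{low} if $(d/\vartheta)^{\gamma_2}X$ stays bounded, unless $q=1$ and $d_0\to0$.

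If $\alpha=1$ and $\lambda\to0$, Proposition \ref{res} with $m=0$ gives $\|wG\|_{[5/4]}\lesssim1$. Any limit $M_\infty$ of $wG$ satisfies $PM_\infty=w$. The elliptic argument above then gives $\nu_q(wG)\gtrsim1$.

\emph{Step 2: $q=1$ and $d_0\to0$.} The kernel of $G$ is continuous. Lemma \ref{cycle}, applied to a single small ball, gives
\[
\nu_1(G)\gtrsim\Big|\int G\,d\xi\Big|=\Big|\int_0^\infty\frac{n(t)}{t-\lambda}\,dt\Big|,\qquad n(t)=\int_{\Gamma_t}|\nabla P|^{-1}.
\]
By the Morse lemma, $n$ is smooth up to $t=0$ with $n(0)>0$, and $n(t)\gtrsim\log(1/|t-\frac1{16}|)$ near $1/16$. If $\lambda\to0$, the integral is $n(0)\log(1/|\lambda|)+O(1)$. If $\lambda\to1/16$, its imaginary part is $\gtrsim\inf_{|t-E|\le\eps}n(t)\gtrsim\log(1/d)$. This proves \eqref{low}.

\emph{Step 3: $(d/\vartheta)^{\gamma_2}X\to\infty$.} Then $q>5/4$ and $\vartheta/d\to0$. We apply Proposition \ref{beam}.

Except in (c) below, we first choose $\xi^+$ and then find $\xi^-$ as follows. Let $e$ be the limit of the normals at $\xi^+$, and minimize $e\cdot\xi$ over the limiting curve. The minimizer has normal $-e$. It is not a simple zero of $\kappa$, since the curve lies on one side of its tangent. In (d) it is not a rotation of $x_\pm$ either, since there $e=1$ and those points have normals $e^{2\pi ik/3}$. So the minimizer is not flat. The implicit function theorem provides nearby points $\xi^-$ whose normals are exactly opposite to those at $\xi^+$.

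(a) Let $\alpha=0$ or $\lambda_\infty\notin[\lambda_-,\lambda_+]$. Then $X\asymp1$ and $q>3/2$. Take $M=\tilde G$, any convergent choice of $\xi^+$, $\delta\asymp\vartheta$ and $\ell=\delta^{1/2}$. We obtain $\nu_q(\tilde G)\gtrsim\vartheta^{-\gamma_2}$.

(b) Let $\lambda_\infty\in(\lambda_-,\lambda_+)\setminus\{1/16\}$. Then $q>4/3$. Take $M=G$, a flat point $\xi^+$, $\delta=\eps$ and $\ell=\eps^{1/3}$. Then $\Theta=\eps^{-\gamma_3}\asymp NX$. If $E=\lambda_*$, Lemma \ref{geom}(i) lets us take a flat point $\xi^-$ instead, and no logarithm is lost.

(c) Let $\lambda_\infty=1/16$. Then $q>4/3$, and $\tau=E-1/16$ satisfies $|\tau|\asymp d$. By \eqref{saddle} there are linear coordinates at the saddle with
\[
P-\tfrac1{16}=\eta_1\eta_2-\eta_1^3+O(|\eta_2||\eta|^2+|\eta|^4).
\]
Substitute $\eta=(\tau^{1/3}y_1,\tau^{2/3}y_2)$, with real cube roots. Then
\[
\rho=(P-E)/|\tau|\to\pm(y_1y_2-y_1^3-1).
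\]
The Jacobian is $\asymp d$, so $M=(\rho-i\eps/|\tau|)^{-1}$ satisfies $\|M\|_{[5/4]}\lesssim1$. The limiting curve $y_2=y_1^2+1/y_1$ has a simple inflection at $y_1=-1$ and nonzero curvature at $y_1=1/2$. The gradients of $y_1y_2-y_1^3-1$ at these points are $(-3,-1)$ and $(\frac32,\frac12)$. By the implicit function theorem, $\{\rho=0\}$ has a flat point $\xi^+$ near the first point, and a point $\xi^-$ with opposite normal near the second. Take $\delta=\eps/|\tau|$ and $\ell=\delta^{1/3}$. Undoing the scaling turns $\Theta$ into a quantity $\asymp d^{-1/q'}(d/\eps)^{\gamma_3}\asymp NX$.

(d) Let $\lambda_\infty=\lambda_\pm$. Put $\tau=|E-\lambda_\pm|$ and $M=G$. If $\gamma_j=0$ or $\tau^2\le\eps$, take $\xi^+$ on the real axis near $x_\pm$, $\delta=\eps+\tau^2$ and $\ell=\delta^{1/4}$. Otherwise take $\delta=\eps$ and $\ell=\tau^{1/2}(\eps/\tau^2)^{1/j}$. In that case $\xi^+$ is the same point if $j=2$, and a nearby flat point if $j=3$. Lemma \ref{geom}(ii) gives \eqref{ell}, and $\Theta\asymp d_1^{-\gamma_4}(d_1/\eps)^{\gamma_j}\asymp NX$.

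In each case $\ell\delta^{-1/2}\lesssim X^C$ for some $C=C(q)$. Hence the logarithm in Proposition \ref{beam} is $O(L)$, and \eqref{low} follows.

\emph{Step 4: $q\ge2$.} For $q\ge3/2$ the definitions give
\[
NX\asymp\dist(\lambda,[0,\infty))^{-1}Y^{1/q},\qquad X=X_0^{1/q},
\]
with $Y$ and $X_0$ independent of $q$. In particular $L\asymp\log(2+X_0)$. So the logarithms of $NX$ and $NXL^{-1/q}$ are affine in $1/q$, up to bounded errors.

The gain in the upper bound matters only for large $X$. Then $|\lambda|\asymp1$ and $ZN\gtrsim1$. It follows from Lemma \ref{convex}, the case $q=3/2$, and the trivial bound $\nu_\infty(R_z)\lesssim Z/\dist(\lambda,[0,\infty))$.

For the lower bounds, note that now $ZN\gtrsim1$ when $\alpha=1$ and $|\lambda|\le1$. So it suffices to consider $G$. By Lemma \ref{convex},
\[
\nu_{7/4}(G)\le\nu_{3/2}(G)^{1-\theta}\nu_q(G)^\theta,\qquad \theta=\frac{2/3-4/7}{2/3-1/q}\ge\frac17 .
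\]
Insert the lower bound at $7/4$ and the upper bound at $3/2$. Away from $\lambda_*$ we get $\nu_q(G)\gtrsim NXL^{-1/q}$. For $E=\lambda_*$ we get $\nu_q(G)\gtrsim NX$. In general we get $\nu_q(G)\gtrsim NXL^{-4/(7\theta)}\gtrsim NXL^{-4}$. The same argument with the Riesz--Thorin theorem gives $\|G\|_{[q]}\gtrsim NX$. \qed

\appendix
\section{Frequency-localized estimates}

\begin{definition}
A \emph{patch} consists of Cartesian coordinates, a rectangle $I\times J$ containing the origin, a real polynomial $\rho$ of degree at most $4$, and a scalar or matrix-valued $\chi\in C_c^\infty(I\times J)$. We require that $\partial_2\rho\gtrsim1$ on $I\times J$ and that the zero set of $\rho$ there is the graph of a function $h:I\to J$. The rectangle, the coefficients of $\rho$, and $\chi$ with each of its derivatives are bounded by fixed constants. Two patches are \emph{transversal} if every tangent line of one graph makes an angle $\gtrsim1$ with every tangent line of the other.
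\end{definition}

Let $\omega$ be a nonincreasing function with $|\int_{I'}e^{i(x\eta+th(\eta))}d\eta|\lesssim\omega(t)$ for all intervals $I'\subset I$, all $x\in\R$ and $t>0$. Suppose that $\mathcal K\subset\{2,3,4\}$ and that at each point $|h^{(k)}|\ge\beta_k$ for some $k\in\mathcal K$. Then we may take
\begin{equation}\label{vdc}
\omega(t)=\max_{k\in\mathcal K}(1+\beta_kt)^{-1/k}.
\end{equation}
Indeed, $h$ is algebraic of bounded degree. So $I$ splits into boundedly many intervals on each of which van der Corput's lemma \cite[Ch.~VIII]{St} applies.

For $0<\eps\lesssim1$, let $\cN$ be any number with
\[
\cN\ge1+\sup_{0<t\le1/\eps}t^{1/q'}\omega(t)^{1/q}.
\]
Put $b(\xi_1)=\partial_2\rho(\xi_1,h(\xi_1))$, $a(\xi_1)=\chi(\xi_1,h(\xi_1))/b(\xi_1)$ and $\zeta=\xi_2-h(\xi_1)$. For $\xi_1\in I$ define
\begin{equation}\label{model}
S=\frac a{\zeta-i\eps/b}-\frac a{\zeta-i-i\eps/b}=ia\int_0^\infty e^{-it\zeta-\eps t/b}(1-e^{-t})\,dt ,
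\end{equation}
and let $S=0$ for $\xi_1\notin I$.

\begin{lemma}\label{patch}
We have $|\chi(\rho-i\eps)^{-1}-S|\lesssim\mathbf 1_I(\xi_1)(1+|\xi_2|)^{-2}$, and $\|S\|_{[q]}\lesssim\cN$ for $1\le q<\infty$.
\end{lemma}

\begin{proof}
The first bound follows from $\chi=ab+O(\zeta)$, together with $\rho=b\zeta+O(\zeta^2)$ and $|\rho|\gtrsim|\zeta|$ on $I\times J$. The second is the usual proof of Strichartz estimates. We have
\begin{equation}\label{duh}
S(D)f(\cdot,x_2)=\int_0^\infty U_tf(\cdot,x_2-t)\,dt,\qquad U_t=i(1-e^{-t})\big(ae^{ith-\eps t/b}\big)(D_1).
\end{equation}
The supremum and total variation of $ae^{-\eps t/b}$ are $O(e^{-c\eps t})$. Thus $\|U_t\|_{2\to2}\lesssim e^{-c\eps t}$ and $\|U_t\|_{1\to\infty}\lesssim e^{-c\eps t}\omega(t)$. Interpolation gives $\|U_t\|_{p\to p'}\lesssim\cN t^{-1/q'}$. This suffices for $q=1$. For $q>1$ apply the Hardy--Littlewood--Sobolev inequality in $x_2$.
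\end{proof}

The next lemma improves on the bound $\cN^2\|V\|_q$. It rests on the classical $L^2$ argument for transversal arcs, due to Fefferman and C\'ordoba.

\begin{lemma}\label{bil}
Let $1<q<2$, and let $S,S'$ belong to transversal patches with a common $\cN$. Then $\|S(D)VS'(D)\|_{p\to p'}\lesssim\cN^{2/q}\|V\|_q$.
\end{lemma}

\begin{proof}
Write $S=\sum_{T=1,2,4,\dots}S_T$ by localizing \eqref{model} smoothly to $t\asymp T$, or to $t\lesssim1$ when $T=1$. Two integrations by parts give
\[
|S_T|\lesssim W_T:=e^{-c\eps T}\,\mathbf 1_I(\xi_1)\,\frac T{1+T^2\zeta^2}.
\]
The last factor equals $\frac12\int e^{-it\zeta-|t|/T}dt$. So the proof of Lemma \ref{patch} gives $\|W_T\|_{[q]}\lesssim\cN$, and hence $\int W_T|\hat f|^2\lesssim\cN\|f\|_p^2$.

For $T\ge2$ the kernel of $S_T$ has $L^2$ norm $O(T^{1/2}e^{-c\eps T})$ and $L^\infty$ norm $O(\omega(T/2)e^{-c\eps T})$. For $T=1$ both norms are $O(1)$. Since $2/p'=1/q'$, its $L^{p'}$ norm is $O(\cN T^{-1/p'})$.

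Let $\|f\|_p=\|g\|_p=1$, $u=S_T(D)^*g$ and $v=S'_{T'}(D)f$. Working componentwise, we get
\[
\|uv\|_\infty\lesssim\cN^2(TT')^{-1/p'}.
\]

For fixed $\eta$, the map $\xi\mapsto(\zeta(\xi),\zeta'(\eta-\xi))$ has Jacobian $\gtrsim1$ by transversality. It is injective, because a chord joining two points with the same image would be parallel to a tangent of each graph. Therefore $\|W_T*W'_{T'}\|_\infty\lesssim1$. Plancherel's theorem and the Cauchy--Schwarz inequality now yield
\[
\|uv\|_2^2\lesssim\|W_T*W'_{T'}\|_\infty\int W_T|\hat g|^2\int W'_{T'}|\hat f|^2\lesssim\cN^2 .
\]
As $q'>2$, the two bounds give $\|uv\|_{q'}\lesssim\cN^{2/q}(TT')^{-c}$ with $c>0$. Sum over $T,T'$ and apply H\"older's inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} S. B\"ogli and J.-C. Cuenin, \emph{Counterexample to the Laptev--Safronov conjecture}, Comm. Math. Phys. 398 (2023); arXiv:2109.06135.
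\bibitem{BCGK} Ph. Briet, J.-C. Cuenin, L. Golinskii and S. Kupin, \emph{Lieb--Thirring inequalities for an effective Hamiltonian of bilayer graphene}, J. Spectr. Theory 11 (2021), 1145--1178.
\bibitem{C1} J.-C. Cuenin, \emph{Eigenvalue estimates for bilayer graphene}, Ann. Henri Poincar\'e 20 (2019), 1501--1516; arXiv:1805.10648.
\bibitem{C2} J.-C. Cuenin, \emph{Embedded eigenvalues of generalized Schr\"odinger operators}, arXiv:1709.06989.
\bibitem{CI} J.-C. Cuenin and O. O. Ibrogimov, \emph{Sharp spectral bounds for complex perturbations of the indefinite Laplacian}, arXiv:2004.10471.
\bibitem{FLS} F. Ferrulli, A. Laptev and O. Safronov, \emph{Eigenvalues of the bilayer graphene operator with a complex valued potential}, arXiv:1612.05304.
\bibitem{FS} R. L. Frank and B. Simon, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials. II}, J. Spectr. Theory 7 (2017), 633--658.
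\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987), 329--347.
\bibitem{NRT} A. Nemirovski, C. Roos and T. Terlaky, \emph{On maximization of quadratic form over intersection of ellipsoids with common center}, Math. Program. 86 (1999), 463--473.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Ve} E. Vesentini, \emph{On the subharmonicity of the spectral radius}, Boll. Un. Mat. Ital. (4) 1 (1968), 427--429.
\end{thebibliography}
\end{document}
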